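\documentclass[11pt]{amsart}

\usepackage[dvipsnames]{xcolor}
\usepackage{amssymb,mathtools,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,citecolor=PineGreen,linkcolor=RoyalBlue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\defn}[1]{\textbf{#1}}

\title[Transience of the randomly oriented Manhattan lattice]
{An elementary proof that the randomly oriented Manhattan lattice is transient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

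\begin{abstract}
Bou-Rabee and Peres recently showed that the random walk on the planar
randomly oriented Manhattan lattice is almost surely transient. We give an
elementary proof, which also shows that the quenched Green function has
moments of all orders. The idea is that, on a typical square, a harmonic
function of the walk cannot be close to a nonconstant affine function. The
proof uses summation by parts, the central limit theorem, Cauchy--Schwarz and
a union bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Make every row and every column of $\Z^2$ a one-way street, with directions
chosen independently and uniformly. The resulting directed graph is the
\defn{randomly oriented Manhattan lattice}. Each site has two outgoing edges,
and the random walk on the lattice leaves along a uniformly chosen one.

The model is due to \citet{Red89}, who argued that the walk travels a distance
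of order $n^{2/3}$ in $n$ steps. Its transience was first proved by
\citet{BP26}. They bound the resolvent at each spatial frequency by a
variational formula, evaluate the bound in Fourier--Walsh coordinates up to
degree four, and optimize over a family of cubic test functions. The outcome
improves on simple random walk by a logarithm to the power $3/2$, which
suffices.

We give a shorter argument, carried out directly on the lattice. It gains a
constant factor at a positive fraction of the dyadic scales. These factors
multiply to a power of the scale, so crude estimates are enough and nothing
has to be optimized.

\subsection{Main results}\label{ssec:main-results}

Let $(a_y)_{y\in\Z}$ and $(b_x)_{x\in\Z}$ be independent uniform signs, with
joint law $\P$ and expectation $\E$. The \defn{environment} is
\[
\omega(z)=(\omega_1(z),\omega_2(z))\coloneqq(a_y,b_x)\qquad(z=(x,y)\in\Z^2)\, .
\]
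Given $\omega$, the walk moves from $z$ to $z+\omega_i(z)e_i$, where
$e_1=(1,0)$, $e_2=(0,1)$, and $i$ is uniform on $\{1,2\}$. Its $n$-step
transition probabilities are denoted by $p_n^\omega$.

\begin{theorem}[Bou-Rabee and Peres]\label{thm:main}
Almost surely, $\sum_{n\geq0}p_n^\omega(z,z)<\infty$ for all $z\in\Z^2$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{thm:moments}
The Green function $G\coloneqq\sum_{n\geq0}p_n^\omega(0,0)$ satisfies
$\E G^q<\infty$ for every $q\in[1,\infty)$.
\end{theorem}

The case $q=1$ is the finiteness of the annealed Green function, proved in
\citet[Theorem~1.2]{BP26} in the explicit form $\frac12\E G\leq2048$. We do not
recover that numerical value.

\subsection{Notation and conventions}\label{ssec:notation}

\begin{itemize}
\item A \defn{square} of side $2^k$ is a lattice translate of
$B_k\coloneqq\{0,\dots,2^k-1\}^2$. If $k\geq1$, it splits into four squares of
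side $2^{k-1}$, its \defn{quarters}. Its \defn{interior} consists of the sites
whose four neighbors all belong to it. The average of $f$ over a square $Q$ is
written $(f)_Q$.
\item A \defn{field} is a map $\Z^2\to\R^2$. The gradient of
$u\colon\Z^2\to\R$ is the field with components
$\nabla_iu(z)\coloneqq u(z+e_i)-u(z)$. We write $\abs\cdot$ for the Euclidean
norm and $\norm\cdot$ for the norm of $\ell^2(\Z^2)$.
\item Let $Lu(z)\coloneqq\sum_{i=1}^2[u(z+\omega_i(z)e_i)-u(z)]$. A function
$u\colon\Z^2\to\R$ is \defn{harmonic in $Q$} if $Lu=0$ on the interior of $Q$.
\item The letter $C$ stands for finite deterministic constants, not always the
same, that do not depend on the square or the scale.
\end{itemize}

\subsection{Proof overview}\label{ssec:proof-overview}

Cauchy--Schwarz bounds the mean of a gradient over a square by its root mean
square. For simple random walk this bound is attained by the affine functions,
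which are harmonic. For our walk it can be improved by a power of the side
length.

\begin{proposition}\label{prop:gradient}
There are $\alpha>0$ and $C<\infty$ such that, for every square $Q$ of side
$\ell$, with probability at least $1-C\ell^{-3}$,
\begin{equation}\label{eq:gradient}
\abs{(\nabla u)_Q}\leq\ell^{-\alpha}\bigl(\abs{\nabla u}^2\bigr)_Q^{1/2}
\qquad\text{for every $u$ harmonic in $Q$}\, .
\end{equation}
\end{proposition}

The first two steps below prove this proposition, and the third applies it.

\medskip
\noindent\textbf{Step 1: One test field.}
Testing $Lu=0$ against a smooth bump gives a field $W$ orthogonal to
$\nabla u$ (Section~\ref{sec:field}). Its mean is a normalized sum of
independent signs, and so is rarely small. Its increments are no larger than
those of a rescaled simple random walk. Orthogonality to such fields forces
$\nabla u$ to fluctuate by at least a constant times its mean, and to do so at
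scales close to the size of the square.

\medskip
\noindent\textbf{Step 2: Multiplying the gains.}
We measure $\nabla u$ in a norm that discounts fluctuations at small scales.
By Step~1, this norm usually contracts by a fixed factor when four quarters
are merged into a square, and it never expands. Iterating from single sites up
to $Q$ gives \eqref{eq:gradient} (Section~\ref{sec:gradient}).

\medskip
\noindent\textbf{Step 3: Summing over scales.}
Let $u$ be the Green function of the walk killed outside a large box. Then
$\norm{\nabla u}^2=4u(0)$. By \eqref{eq:gradient}, the averages of $u$ over
$B_k$ and $B_{k+1}$ differ by at most $2^{1-\alpha k}\norm{\nabla u}$ with high
probability. Summing over $k$ bounds $u(0)$ uniformly in the box
(Section~\ref{sec:green}).

\subsection{Related results}\label{ssec:related-work}

\subsubsection{Randomly oriented lattices}
The closest work is \citet{BP26}, which also surveys the history of the
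problem. \citet{LTV18} proved superdiffusive bounds on the Laplace transform of
the mean-square displacement in dimensions two and three, and \citet{Ngu26}
proved a superdiffusive invariance principle in dimension three. When only the
rows are oriented, the vertical motion does not depend on the environment, and
transience was shown by \citet{CP03}.

\subsubsection{Incompressible flows and coarse-graining}
Our proof is self-contained, but several of its devices are borrowed. Writing a
divergence-free drift in terms of a stream function is standard; see
\citet{FP94} and, on the lattice, \citet{KT17}. Here the stream function is a
difference of two independent random walks, essentially the height function of
corner percolation \citep{Pet08}. The field $F$ in Section~\ref{sec:field} is
the flow associated with a function in nonreversible potential theory
\citep{GL14}.

Weak norms built from averages of a gradient over subcubes come from
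quantitative homogenization; see the multiscale Poincar\'e inequality of
\citet{AKM16} and the Besov norms in \citet{AK24}. In the language of that
theory, Proposition~\ref{prop:gradient} is a power-law lower bound on a
coarse-grained diffusivity. \citet{ABK26} find the exact growth of this
quantity for stream matrices with a small positive Hurst exponent, and their
regularity theory also rests on the rarity of long collections of bad scales.
Our stream function has Hurst exponent $1/2$, outside their range. The argument
here is short because any positive $\alpha$ will do.

\section{The test field}\label{sec:field}

\begin{lemma}\label{lem:field}
For every square $D$ of side $2m\geq8$ there is a random field $W$, vanishing
off $D$ and determined by the lines that meet $D$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:orth} $\sum_zW(z)\cdot\nabla u(z)=0$ for every $u$ harmonic in
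$D$.
\item\label{it:mean} $\sum_zW(z)=m^2\xi e_1$, where the law of $\xi$ depends
only on $m$ and converges to a nondegenerate Gaussian law as $m\to\infty$.
\item\label{it:holder} $\E\abs{W(z)-W(z')}^2\leq C\abs{z-z'}/m$ for all
$z,z'\in\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct $W$. By translation invariance, we may take
$D=\{-m,\dots,m-1\}^2$. Fix smooth functions $\varphi$ and $\chi$ on $\R$,
supported in $[-1/2,1/2]$ and not identically zero, with $\varphi\geq0$ and
$\chi$ odd. The function
\[
g(x,y)\coloneqq\sqrt m\,\varphi(x/m)\chi(y/m)
\]
vanishes off the interior of $D$. Let $t_i(z)\in\{z,z+e_i\}$ be the tail of the
directed edge between $z$ and $z+e_i$, and set
$F_i(z)\coloneqq\omega_i(z)g(t_i(z))$. For every $u\colon\Z^2\to\R$,
\[
\sum_zF\cdot\nabla u=\sum_zg\,Lu\, ,
\]
because each side is the sum of
$g(\text{tail})[u(\text{head})-u(\text{tail})]$ over all directed edges.

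The field $F$ oscillates from one line to the next. We remove the oscillation
by subtracting a curl,
\[
\nabla^\perp f(z)\coloneqq\bigl(f(z)-f(z-e_2),\ f(z-e_1)-f(z)\bigr)\, .
\]
If $f$ has finite support, summation by parts gives
$\sum_z\nabla^\perp f\cdot\nabla u
=\sum_zf\,(\nabla_1\nabla_2u-\nabla_2\nabla_1u)=0$.
Define the stream function $\psi$ by
\[
\psi(0,0)=0,\qquad\psi(x,y)-\psi(x,y-1)=a_y,\qquad\psi(x-1,y)-\psi(x,y)=b_x\, ,
\]
and let
\[
W\coloneqq F-\nabla^\perp(g\psi)\, .
\]
This field vanishes off $D$ and involves only the lines that meet $D$.
Moreover,
\begin{equation}\label{eq:test}
\sum_zW\cdot\nabla u=\sum_zg\,Lu\qquad\text{for every }u\colon\Z^2\to\R\, ,
\end{equation}
which proves \ref{it:orth}.

\medskip
\noindent\emph{Step 2.} Taking $u$ in \eqref{eq:test} to be each of the two
coordinate functions gives $\sum_zW=\sum_zg\,\omega$. The second component of
this sum is zero, since $b_x$ does not depend on $y$ and $\chi$ is odd. The
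first component is $m^2\xi$, where
\[
\xi\coloneqq\Bigl(\frac1m\sum_x\varphi(x/m)\Bigr)
\Bigl(\frac1{\sqrt m}\sum_y\chi(y/m)a_y\Bigr)\, .
\]
The first factor tends to $\int\varphi>0$. By the Lindeberg central limit
theorem, the second converges in law to a centered Gaussian of variance
$\int\chi^2>0$. This proves \ref{it:mean}.

\medskip
\noindent\emph{Step 3.} Let $h\coloneqq\nabla^\perp g$. The product rule gives
\[
W=r-\psi h,\qquad\text{where}\quad
r(z)\coloneqq F(z)-\bigl(\omega_1(z)g(z-e_2),\ \omega_2(z)g(z-e_1)\bigr)\, .
\]
Up to sign, each component of $r$ or $h$ is a difference of values of $g$ at
two sites within distance $2$ of each other. Since $\varphi$ and $\chi$ are
smooth,
\[
\abs{r}+\abs{h}\leq Cm^{-1/2},\qquad
\abs{h(z)-h(z')}\leq Cm^{-3/2}\abs{z-z'}\, .
\]
Multiplying the two bounds on $h$ gives
$\abs{h(z)-h(z')}^2\leq Cm^{-2}\abs{z-z'}$. Also, $\psi(z)-\psi(z')$ is a sum of
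at most $2\abs{z-z'}$ independent uniform signs, so its second moment is at
most $2\abs{z-z'}$.

In \ref{it:holder} we may assume that $z\neq z'$ and that $z'\in D$, so that
$\E\psi(z')^2\leq Cm$. Each of the three terms in
\[
W(z)-W(z')=[r(z)-r(z')]-[\psi(z)-\psi(z')]h(z)-\psi(z')[h(z)-h(z')]
\]
then has second moment at most $C\abs{z-z'}/m$.
\end{proof}

\section{The mean gradient bound}\label{sec:gradient}

\subsection{A weak norm}\label{ssec:norm}

Let $Q$ be a square of side $2^k$ and let $V$ be a field. For $0\leq j\leq k$,
tile $Q$ by $4^j$ squares of side $2^{k-j}$, and let $M_jV$ be the field on $Q$
obtained by replacing $V$ by its average on each tile. Thus $M_0V=(V)_Q$ and
$M_kV=V$ on $Q$. The differences $d_jV\coloneqq M_jV-M_{j-1}V$ are martingale
increments for the uniform measure on $Q$. Hence, for any fields $V$ and $W$,
\begin{equation}\label{eq:orthogonality}
(W\cdot V)_Q=(W)_Q\cdot(V)_Q+\sum_{j=1}^k(d_jW\cdot d_jV)_Q\, .
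\end{equation}
Set
\[
S_Q(V)\coloneqq\sum_{j=1}^k(2/3)^j\bigl(\abs{d_jV}^2\bigr)_Q,\qquad
N_Q(V)\coloneqq\abs{(V)_Q}^2+S_Q(V)\, .
\]
For a single site, $N_{\{z\}}(V)=\abs{V(z)}^2$. If $k\geq1$ and $Q'$ runs over
the quarters of $Q$, then
\[
\frac14\sum_{Q'}\abs{(V)_{Q'}}^2=\abs{(V)_Q}^2+\bigl(\abs{d_1V}^2\bigr)_Q,
\qquad
\frac14\sum_{Q'}S_{Q'}(V)=\sum_{j=2}^k(2/3)^{j-1}\bigl(\abs{d_jV}^2\bigr)_Q\, .
\]
Adding these identities gives
\begin{equation}\label{eq:merge}
\frac14\sum_{Q'}N_{Q'}(V)=N_Q(V)+\frac12S_Q(V)\, .
\end{equation}

\subsection{The gain at one scale}\label{ssec:one-scale}

For the gradient of a harmonic function, the last term of \eqref{eq:merge} is
usually at least a fixed fraction of the total. The lines through any one
quarter are enough to ensure this.

\begin{lemma}\label{lem:contraction}
There are $\theta\in(0,1)$ and an integer $k_0$ with the following property.
Let $Q$ be a square of side $2^k$ with $k>k_0$, and let $D$ be one of its
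quarters. There is an event $\mathcal E(Q,D)$, determined by the lines that meet
$D$ and of probability at least $1-2^{-12}$, on which
\begin{equation}\label{eq:contraction}
N_Q(\nabla u)\leq\frac\theta4\sum_{Q'}N_{Q'}(\nabla u)
\qquad\text{for every $u$ harmonic in $Q$}\, .
\end{equation}
\end{lemma}

\begin{proof}
Let $k\geq4$, write $2^k=4m$, and let $W$ be the field that
Lemma~\ref{lem:field} assigns to $D$. A function $u$ harmonic in $Q$ is
harmonic in $D$, so $(W\cdot\nabla u)_Q=0$, while $(W)_Q=\xi e_1/16$. By
\eqref{eq:orthogonality} and Cauchy--Schwarz,
\begin{equation}\label{eq:duality}
(\xi/16)^2\abs{(\nabla_1u)_Q}^2\leq T\,S_Q(\nabla u),\qquad\text{where}\quad
T\coloneqq\sum_{j=1}^k(3/2)^j\bigl(\abs{d_jW}^2\bigr)_Q\, .
\end{equation}
Each value of $d_jW$ is an average of differences $W(z)-W(z')$ with $z$ and $z'$
in a common square of side $2^{k-j+1}$. Lemma~\ref{lem:field}\ref{it:holder} and
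Jensen's inequality give $\E\abs{d_jW}^2\leq C2^{-j}$ at every site of $Q$, and
therefore
\[
\E T\leq C\sum_{j\geq1}(3/4)^j\leq C\, .
\]
By Lemma~\ref{lem:field}\ref{it:mean} and Markov's inequality, we can choose
$\eta>0$ and $k_0\geq3$ so that, for all $k>k_0$,
\[
\P(\abs\xi<16\eta)+\P(T>1/\eta)\leq2^{-13}\, .
\]
These two events are determined by the lines that meet $D$. Outside them,
\eqref{eq:duality} gives $\abs{(\nabla_1u)_Q}^2\leq\eta^{-3}S_Q(\nabla u)$ for
all $u$ harmonic in $Q$.

The same argument with the coordinates interchanged bounds
$\abs{(\nabla_2u)_Q}^2$ outside two more such events. Let $\mathcal E(Q,D)$ be
the event that none of the four occurs. On it,
$N_Q(\nabla u)\leq KS_Q(\nabla u)$ with $K\coloneqq1+2\eta^{-3}$. Now
\eqref{eq:merge} gives \eqref{eq:contraction} with
$\theta\coloneqq2K/(2K+1)$.
\end{proof}

\subsection{Counting good scales}\label{ssec:counting}

\begin{figure}[t]
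\centering
\begin{tikzpicture}[x=0.62cm,y=0.62cm]
\fill[RoyalBlue!20] (4,4) rectangle (8,8);
\fill[RoyalBlue!20] (0,2) rectangle (2,4);
\fill[RoyalBlue!20] (3,1) rectangle (4,2);
\draw (0,0) rectangle (8,8);
\draw (4,0)--(4,8) (0,4)--(8,4);
\draw (2,0)--(2,4) (0,2)--(4,2);
\draw (3,0)--(3,2) (2,1)--(4,1);
\node at (6,6) {$D_3$};
\node at (1,3) {$D_2$};
\node at (3.5,1.5) {\footnotesize$D_1$};
\node at (2.5,0.5) {$z$};
\end{tikzpicture}
\caption{At each scale, shade the quarter diagonally opposite the one that
contains $z$. No row or column meets two shaded squares.}
\label{fig:diagonal}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
Call a square of side at least $2$ \defn{good} if it satisfies
\eqref{eq:contraction}. By \eqref{eq:merge}, every such square, good or not,
satisfies that inequality with $1$ in place of $\theta$.

Let $\ell=2^k$. For $z\in Q$, let
$\{z\}=Q_0\subset Q_1\subset\dots\subset Q_k=Q$ be the chain in which each square
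is a quarter of the next, and let $n(z)$ be the number of good squares among
$Q_1,\dots,Q_k$. A function $u$ harmonic in $Q$ is harmonic in every square
contained in $Q$. Subdividing $k$ times therefore gives
\begin{equation}\label{eq:iterate}
\abs{(\nabla u)_Q}^2\leq N_Q(\nabla u)
\leq4^{-k}\sum_{z\in Q}\theta^{n(z)}\abs{\nabla u(z)}^2\, .
\end{equation}

Fix $z$, and let $D_j$ be the quarter of $Q_j$ diagonally opposite $Q_{j-1}$
(Figure~\ref{fig:diagonal}). No row or column meets both $D_j$ and $Q_{j-1}$,
and $Q_{j-1}$ contains $D_1,\dots,D_{j-1}$. Hence the events
$\mathcal E(Q_j,D_j)$ with $k_0<j\leq k$ are independent. If $n(z)<k/2$, then at
least $k/2-k_0$ of them fail. There are at most $2^k$ possibilities for the set
of failures, so
\[
\P\bigl(n(z)<k/2\bigr)\leq2^k\,2^{-12(k/2-k_0)}\leq C2^{-5k}\, .
\]
By a union bound over the $4^k$ sites, with probability at least $1-C2^{-3k}$ we
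have $n(z)\geq k/2$ for all $z\in Q$. In that case \eqref{eq:iterate} gives
\eqref{eq:gradient} with $\alpha\coloneqq\frac14\log_2(1/\theta)$.
\end{proof}

\section{The Green function bound}\label{sec:green}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
For $k\geq0$, set $\varepsilon_k\coloneqq2^{-\alpha k}$ if \eqref{eq:gradient}
holds for all squares of side $2^k$ contained in $B_{k+1}$, and
$\varepsilon_k\coloneqq1$ otherwise. There are at most $4^{k+1}$ such squares,
so Proposition~\ref{prop:gradient} gives
$\E\varepsilon_k^q\leq2^{-\alpha qk}+C2^{-k}$. By Minkowski's inequality,
$\sum_k\varepsilon_k\in L^q(\P)$ for every $q\in[1,\infty)$. It is thus enough
to show that, in every environment,
\begin{equation}\label{eq:green}
G\leq4\Bigl(1+2\sum_{k\geq0}\varepsilon_k\Bigr)^2\, .
\end{equation}

Fix $n\geq1$ and let $\Lambda\coloneqq(-2^n,2^n)^2\cap\Z^2$. Let $u(z)$ be the
expected number of visits to the origin made by the walk started at $z$ before
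it leaves $\Lambda$. This is finite, since $2^{n+1}$ consecutive horizontal
steps force an exit. We have $u=0$ off $\Lambda$ and $Lu=-2\cdot\1_{\{0\}}$ on
$\Lambda$. Each map $z\mapsto z+\omega_i(z)e_i$ is a bijection of $\Z^2$, so
expanding the squares gives
\begin{equation}\label{eq:energy}
\norm{\nabla u}^2=\sum_z\sum_{i=1}^2\bigl[u(z+\omega_i(z)e_i)-u(z)\bigr]^2
=-2\sum_zu\,Lu=4u(0)\, .
\end{equation}

The origin is a corner of $B_n\subset\Lambda$, so $u$ is harmonic in every
square contained in $B_n$. Hence, for $k<n$ and every square $Q\subset B_{k+1}$
of side $2^k$,
\begin{equation}\label{eq:slide}
\abs{(u)_{Q+e_i}-(u)_Q}=\abs{(\nabla_iu)_Q}
\leq\varepsilon_k2^{-k}\norm{\nabla u}\, .
\end{equation}
We can slide $B_k$ onto any quarter of $B_{k+1}$ by at most $2^{k+1}$ unit
translations, staying inside $B_{k+1}$. Averaging over the four quarters gives
\[
\abs{(u)_{B_{k+1}}-(u)_{B_k}}\leq2\varepsilon_k\norm{\nabla u}
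\qquad(0\leq k<n)\, .
\]
With $1$ in place of $\varepsilon_k$, the bound \eqref{eq:slide} holds for every
$k$ and every square of side $2^k$, by Cauchy--Schwarz. Sliding $B_n$ to the
right $2^n$ times moves it off $\Lambda$, so $(u)_{B_n}\leq\norm{\nabla u}$.
Since $(u)_{B_0}=u(0)$, telescoping and \eqref{eq:energy} yield
\[
u(0)\leq\Bigl(1+2\sum_{k<n}\varepsilon_k\Bigr)\norm{\nabla u}
=2\Bigl(1+2\sum_{k<n}\varepsilon_k\Bigr)\sqrt{u(0)}\, .
\]
As $n\to\infty$, $u(0)$ increases to $G$, and \eqref{eq:green} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the countably many sites $z$, the sum $\sum_np_n^\omega(z,z)$ has
the same law as $G$, which is almost surely finite by
Theorem~\ref{thm:moments}.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{problem}[The exponent]
Our value of $\alpha$ is very small. Redner's prediction corresponds
heuristically to an effective diffusivity of order $\ell^{1/2}$ at scale $\ell$.
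Does \eqref{eq:gradient} hold with probability tending to one as
$\ell\to\infty$, for every $\alpha<1/4$?
\end{problem}

\begin{problem}[Return probabilities]
\citet[Problem~2]{BP26} ask whether the annealed return probability at time $t$
is $O(t^{-\beta})$ for some $\beta>1$. Is there a version of
Proposition~\ref{prop:gradient} for solutions of the heat equation that gives
such a bound?
\end{problem}

\end{document}
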